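\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\operatorname{td}}

\title{The finiteness conjecture for point charges\\
in all dimensions and for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the potential $\sum_i\zeta_i|x-A_i|^{-2\alpha}$ of finitely many
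positive charges in $\R^n$ has finitely many critical points, for every $n$ and
every real $\alpha>0$. The same holds for its restriction to any affine
subspace. This settles the finiteness conjecture as stated by Shapiro; the
Coulomb case in $\R^3$ is due to Enciso and Peralta-Salas. For charges of both
signs and irrational $\alpha$, every curve of critical points lies on a sphere
or affine subspace on which the potential is constant. For a given number of
charges this conclusion extends to all but finitely many rational exponents,
and for each rational exponent it fails for some configuration.
\end{abstract}

\tableofcontents

\section{Statement, conventions, and conclusions}

Place nonzero real charges $\zeta_1,\dots,\zeta_\ell$ at distinct sites
$A_1,\dots,A_\ell\in\R^n$. Following Gabrielov--Novikov--Shapiro
(GNS)~\cite{GNS}, put
\begin{equation}\label{eq:potential}
 V_\alpha(x)=\sum_{i=1}^{\ell}\zeta_i\rho_i(x)^{-\alpha},
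 \qquad \rho_i(x)=|x-A_i|^2,\qquad \alpha>0,
\end{equation}
on the complement of the sites. The Coulomb potential has $\alpha=1/2$, and the
Newtonian potential of $\R^n$, $n\geq3$, has $\alpha=(n-2)/2$.

Conjecture 1.8 of GNS proposed Voronoi bounds for the critical points of
$V_\alpha$ and of its restrictions to affine subspaces. Both parts are false, as
Duan~\cite{Duan} showed starting from an example of Edelsbrunner, Fillmore, and
Oliveira~\cite{EFO}. Maxwell's bound $(\ell-1)^2$ is also false~\cite{ABK}. The
surviving general estimate, $4^{\ell^2}(3\ell)^{2\ell}$
\cite[Theorem~1.5]{GNS}, assumes that all critical points are nondegenerate.

Without that assumption one must first decide whether the critical set is
finite. For mixed signs it need not be: alternating unit charges at the vertices
of a square have a line of equilibria. For charges of one sign the question goes
back to Morse and Cairns~\cite{MC}. Shapiro~\cite[Conjecture~2]{Shapiro} states
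finiteness as a conjecture in $\R^n$; see also \cite[Conjecture~3]{Kry}. Our
main result proves it for the whole GNS family, in both the ambient and the
relative form.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ be real, let all $\zeta_i$ be positive, and let $L\subseteq\R^n$
be an affine subspace of dimension $d$. Then $V_\alpha|_L$ has finitely many
critical points. Their number is at most
\[
 4^{\ell^2}(23\ell)^{2\ell}.
\]
For the Newtonian exponent it is at most $2^\ell(n\ell)^d$, and at most
$(n\ell)^d$ if $n$ is even.
\end{theorem}

The second theorem describes how finiteness fails for mixed signs.

\begin{theorem}\label{thm:signed}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\ell$ there is a finite set $\mathcal E_\ell$ of rational
numbers with the following property. Let $\alpha>0$ lie outside
$\mathcal E_\ell$, and let $n$, $L$, the sites, and the real charges be
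arbitrary. Then every arc of critical points of $V_\alpha|_L$ lies in a sphere
or an affine subspace of $L$ on which $V_\alpha$ is constant.
\item For every rational $\alpha=p/q>0$ there is a configuration in $L=\R^{4q}$
with a closed curve of critical points for which this conclusion fails.
\end{enumerate}
\end{theorem}

So the conclusion of (a) holds for all configurations exactly when $\alpha$ is
irrational. In $\R^3$, for $\alpha\notin\mathcal E_\ell$, a curve of equilibria
is a circle or a line, or else the configuration consists of charges and their
Kelvin images (Corollary~\ref{cor:space}).

Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:complex}--\ref{sec:positive}, and Theorem~\ref{thm:signed} in
Section~\ref{sec:signed}.

\subsection{Terminology}

The case $L=\R^n$ is admitted. The case $d=0$ is trivial and is excluded from
now on. Nothing is assumed generic, and sites may lie on $L$. Identify $L$
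isometrically with $\R^d$, let $a_i\in\R^d$ be the orthogonal projection of
$A_i$, and let $h_i$ be the distance from $A_i$ to $L$. On $L$,
\begin{equation}\label{eq:rho}
 \rho_i(x)=(x-a_i)\cdot(x-a_i)+h_i^2 .
\end{equation}
We use \eqref{eq:rho} for $x\in\C^d$ as well. The dot product is always complex
bilinear, and $|x|$ is the Hermitian norm.

An \emph{arc} is a nonconstant real-analytic map from an open interval. A
\emph{sphere} is a round sphere of any positive dimension. Constancy of
$V_\alpha$ on a set refers to the points of that set other than the sites.

\subsection{What earlier work does prove}

Enciso and Peralta-Salas (EPS)~\cite{EPS} proved finiteness for $L=\R^3$ and
$\alpha=1/2$, with a better constant than Theorem~\ref{thm:main} gives in that
case. They introduced the function $S=\sum_i\zeta_i|x-A_i|^{-3}$. They placed a
hypothetical curve of equilibria on a compact Riemann surface and showed that
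$S$ has no poles there. Two of their ideas are used in Lemma~\ref{lem:apriori}:
the function $S$ itself, and the cancellation of singular terms by a scalar
product with the imaginary part of the point.

For irrational $\alpha$ the equations are not algebraic, and no compact Riemann
surface is available. We instead bound $S$ on all branches of the equations at
once, in any dimension, and apply the maximum principle to the union of all
complex curves of solutions.

Restrictions to lines have at most $2\ell-1$ critical points unless they are
constant \cite{DuanLine,Oliveira}. Zolotov~\cite{Zolotov} bounds the number of
isolated critical points, which leaves curves possible. Zhou~\cite{Zhou} proves
finiteness of equilibria for the planar restricted Newtonian problem; see
Section~\ref{sec:external}. Earlier results on mixed-sign curves are discussed
in~\cite{AHKT}, and the parallel finiteness theorem for Gaussian mixtures is
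in~\cite{AR,Okuno}.

\section{The complexified equilibrium equations}\label{sec:complex}

The argument allows individual exponents and an external field at no extra cost.
Fix real numbers $c_i\neq0$, $\beta_i>1/2$, $\lambda$, and a vector $b\in\R^d$.
Put
\begin{equation}\label{eq:field}
 F(x)=\sum_iw_i(x)(x-a_i)-\lambda x-b,\qquad
 w_i=c_i\rho_i^{-\beta_i},\qquad S=\sum_iw_i-\lambda .
\end{equation}
For $c_i=\alpha\zeta_i$ and $\beta_i=\alpha+1$,
\begin{equation}\label{eq:gradient}
 \nabla\bigl(V_\alpha|_L+\lambda|x|^2+2b\cdot x\bigr)=-2F .
\end{equation}
Near a real point other than a site, $F$ extends holomorphically.

\begin{proposition}\label{prop:isolated}
A real zero of $F$ at which $S\neq0$ is isolated among the complex zeros of
$F$.
\end{proposition}

The rest of this section proves Proposition~\ref{prop:isolated}.

\subsection{All branches at once}

We prescribe the moduli of the $w_i$ and leave their arguments free. Let
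$\mathcal C$ be the closed set of all $(x,w)\in\C^d\times\C^\ell$ with
\begin{equation}\label{eq:C}
 |w_i|\,|\rho_i(x)|^{\beta_i}=|c_i|\quad(1\leq i\leq\ell),
 \qquad \sum_iw_i(x-a_i)=\lambda x+b .
\end{equation}
No $\rho_i$ vanishes on $\mathcal C$, and every real zero of $F$ gives a point
of $\mathcal C$. We regard $S=\sum_iw_i-\lambda$ as a function on $\mathcal C$.
For all $u,v\in\C^d$, the last equation in \eqref{eq:C} gives
\begin{equation}\label{eq:pairing}
 S\;v\cdot(x-u)=\sum_iw_i\;v\cdot(a_i-u)+v\cdot(\lambda u+b).
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}\label{lem:apriori}
The function $(1+|x|)\,|S|$ is bounded on $\mathcal C$.
\end{lemma}

\begin{proof}
Suppose that it tends to infinity along a sequence in $\mathcal C$. Pass to a
subsequence on which every $|\rho_i(x)|$ converges in $[0,\infty]$, and on which
either $x\to x_*\in\C^d$, or $|x|\to\infty$ and $x/|x|\to\xi$. Let $J$ be the
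set of indices $j$ with $\rho_j(x)\to0$. For $i\notin J$, the number $w_i$
stays bounded.

\emph{Case 1: $x_*$ is real.} If $j\in J$, then $h_j=0$ and $a_j=x_*$. The
sites are distinct, so $J=\{j\}$, and \eqref{eq:C} shows that $w_j(x-a_j)$ is
bounded. But $|\rho_j(x)|\leq|x-a_j|^2$, so
\[
 |w_j|\,|x-a_j|\geq|c_j|\,|x-a_j|^{1-2\beta_j}\longrightarrow\infty .
\]
Hence $J$ is empty, and $S$ is bounded.

\emph{Case 2: $x_*=u+\sqrt{-1}\,v$ with $u,v$ real and $v\neq0$.} For $j\in J$,
the imaginary part of $\rho_j(x_*)=0$ gives $v\cdot(a_j-u)=0$. The right side
of \eqref{eq:pairing} is therefore bounded. On the left,
$v\cdot(x-u)\to\sqrt{-1}\,|v|^2\neq0$. Hence $S$ is bounded.

\emph{Case 3: $|x|\to\infty$.} For $j,k\in J$, the difference
\[
 \rho_j(x)-\rho_k(x)=-2x\cdot(a_j-a_k)+\mathrm{const}
\]
tends to zero, so $\xi\cdot(a_j-a_k)=0$. Since $a_j-a_k$ is real, also
$\bar\xi\cdot(a_j-a_k)=0$. Take $v=\bar\xi$. Take $u=a_k$ for some $k\in J$, or
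$u=0$ if $J$ is empty. Again the right side of \eqref{eq:pairing} is bounded.
Since $v\cdot(x-u)/|x|\to|\xi|^2=1$, the product $|x|\,|S|$ is bounded.

Each case contradicts the choice of the sequence.
\end{proof}

\subsection{The nonisolated locus}

A point $P=(x,w)\in\mathcal C$ determines a holomorphic map near $x$,
\[
 F_P(y)=\sum_iw_i\left(\frac{\rho_i(y)}{\rho_i(x)}\right)^{-\beta_i}(y-a_i)
 -\lambda y-b,
\]
where the principal power is used. We have $F_P(x)=0$. Let
$\mathcal N\subseteq\mathcal C$ consist of those $P$ for which $x$ is a
nonisolated zero of $F_P$.

\begin{lemma}\label{lem:N}
The set $\mathcal N$ is closed. For each $P\in\mathcal N$ there is a
holomorphic map $t\mapsto(x(t),w(t))$ from a disc into $\mathcal N$ which takes
$0$ to $P$ and has $x(t)$ nonconstant.
\end{lemma}

\begin{proof}
Let $P=(x,w)\in\mathcal C\setminus\mathcal N$. Choose a small ball $B$ about
$x$ such that $F_P$ has no zero on $\partial B$. For $P'=(x',w')$ near $P$, we
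have $x'\in B$, and $F_{P'}$ is defined on $\overline B$ and has no zero on
$\partial B$. Its zero set in $B$ is then a compact complex analytic set, hence
finite. So $P'\notin\mathcal N$.

Now let $P=(x,w)\in\mathcal N$. The zero set of $F_P$ has positive dimension at
$x$. It therefore contains a nonconstant holomorphic curve $x(t)$ with
$x(0)=x$. Put
\[
 w_i(t)=w_i\bigl(\rho_i(x(t))/\rho_i(x)\bigr)^{-\beta_i}.
\]
Because $\beta_i$ is real, $P(t)=(x(t),w(t))$ satisfies \eqref{eq:C}. For small
$t$, the maps $F_{P(t)}$ and $F_P$ agree near $x(t)$. Thus
$P(t)\in\mathcal N$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
It suffices to show that $S=0$ on $\mathcal N$. Put $\eps=1/(8\ell)$ and define
on $\mathcal C$
\begin{equation}
 \Psi=|S|\,(1+|x|^2)^{1/4}\prod_i|\rho_i(x)|^{\eps}.
\end{equation}
The product is $O((1+|x|)^{1/4})$, so Lemma~\ref{lem:apriori} gives
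$\Psi=O((1+|x|)^{-1/4})$. Fix $\delta>0$. On $\{\Psi\geq\delta\}$, both $x$ and
$S$ are bounded. Hence every $|\rho_i|$ is bounded away from zero there, and $w$
is bounded. The set $\{\Psi\geq\delta\}$ is therefore compact.

Suppose that $S$ does not vanish identically on $\mathcal N$. Since
$\mathcal N$ is closed, $\Psi|_{\mathcal N}$ attains a positive maximum at some
$P$. Take the disc through $P$ given by Lemma~\ref{lem:N}. Near $t=0$, the
functions $S$ and $\rho_i$ are holomorphic and nonzero on it. So $\log\Psi$ is
the sum of a harmonic function and $\frac14\log(1+|x(t)|^2)$, and
\[
 \partial_t\partial_{\bar t}\log\Psi
 \geq\frac{|x'(t)|^2}{4(1+|x(t)|^2)^2}.
\]
Thus $\log\Psi$ is subharmonic. It has a maximum at $t=0$, so it is constant.
The same inequality now forces $x'(t)\equiv0$, a contradiction.
\end{proof}

\begin{remark}[Range of exponents]
Proposition~\ref{prop:isolated} also covers logarithmic potentials
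($\beta_i=1$) and the kernels $|x-A_i|^s$ with $0<s<1$. The condition
$\beta_i>1/2$ cannot be relaxed to $\beta_i\geq1/2$: the function
$|x-A_1|+|x-A_2|$ is critical on the open segment from $A_1$ to $A_2$.
\end{remark}

\section{Charges of one sign}\label{sec:positive}

\subsection{Counting isolated zeros}

We use Khovanskii's theorem~\cite[Chapter~1]{Kh} in the following form. Consider
$m$ equations in $z\in\R^m$, each a polynomial of degree at most $D$ in $z$ and
in $k$ fixed exponentials of linear functions of $z$. They have at most
\begin{equation}\label{eq:Kh}
 D^m(mD+1)^k\,2^{k(k-1)/2}
\end{equation}
nondegenerate solutions. The passage to isolated solutions is standard.

\begin{lemma}\label{lem:count}
With $m=d+\ell$, the field $F$ has at most
$4^m(4m+1)^{2\ell}2^{\ell(2\ell-1)}$ isolated real zeros.
\end{lemma}

\begin{proof}
For $z=(x,t)\in\R^d\times\R^\ell$, put
\[
 G(z)=\sum_i\bigl(e^{t_i}-\rho_i(x)\bigr)^2
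 +\Bigl|\sum_ic_ie^{-\beta_it_i}(x-a_i)-\lambda x-b\Bigr|^2 .
\]
Isolated zeros of $F$ correspond to isolated zeros of $G$. Surround finitely
many of the latter by disjoint balls on whose boundaries $G>0$. Let $\eta$ be a
sufficiently small regular value of $\nabla G$. Then $G-\eta\cdot z$ has a
minimum inside each ball, and this is a nondegenerate solution of
$\nabla G=\eta$. Apply \eqref{eq:Kh} with $D=4$ and $k=2\ell$.
\end{proof}

\subsection{Finiteness and the uniform bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use \eqref{eq:gradient} with $\lambda=0$ and $b=0$. At a real point all $w_i$
are positive, so $S>0$. By Proposition~\ref{prop:isolated}, every critical point
is isolated, even over $\C$. By Lemma~\ref{lem:count}, there are finitely many.

A critical point equals $\sum_iw_ia_i/S$. It lies in the affine hull of the
$a_i$ and is critical for the restriction to that hull. For the first bound we
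may therefore assume $d\leq\ell-1$. Lemma~\ref{lem:count} then gives at most
\[
 4^{2\ell}(8\ell)^{2\ell}2^{2\ell^2-\ell}
 =4^{\ell^2}(16\sqrt2\,\ell)^{2\ell}\leq4^{\ell^2}(23\ell)^{2\ell}
\]
critical points.

Let $\alpha=(n-2)/2$. Each critical point $x$, together with
$r_i=\rho_i(x)^{1/2}$, solves
\[
 r_i^2=\rho_i(x)\quad(1\leq i\leq\ell),\qquad
 \sum_i\zeta_i(x-a_i)\prod_{j\neq i}r_j^{\,n}=0 .
\]
Near this solution the $r_i$ are holomorphic functions of $x$, so the solution
is isolated in $\C^{d+\ell}$. The last $d$ equations have degree at most
$n\ell$. B\'ezout's inequality for isolated solutions gives the bound
$2^\ell(n\ell)^d$. For even $n$, substitute $r_j^n=\rho_j^{n/2}$ and omit the
first $\ell$ equations.
\end{proof}

\subsection{External fields}\label{sec:external}

The next statement covers uniform fields, isotropic traps, and the centrifugal
term of the planar restricted problem. For the Newtonian exponent in the plane,
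finiteness is Zhou's theorem~\cite{Zhou}.

\begin{corollary}\label{cor:external}
Let $\alpha>0$ and all $\zeta_i>0$. Apart from finitely many, the critical
points of $V_\alpha|_L+\lambda|x|^2+2b\cdot x$ all have the same vector
$(\rho_1,\dots,\rho_\ell)$. In particular, the critical set is finite if the
affine hull of the $a_i$ has dimension at least $d-1$.
\end{corollary}

\begin{proof}
Only finitely many critical points have $S\neq0$. Let $x$ and $y$ be critical
points with $S=0$. At both of them $\sum_iw_i=\lambda$ and $\sum_iw_ia_i=-b$.
Since
\begin{equation}\label{eq:affine}
 \rho_i(y)-\rho_i(x)=|y|^2-|x|^2-2a_i\cdot(y-x),
\end{equation}
it follows that
\[
 \sum_i\bigl(w_i(y)-w_i(x)\bigr)\bigl(\rho_i(y)-\rho_i(x)\bigr)=0 .
\]
Each $w_i$ is a strictly decreasing function of $\rho_i$, so
$\rho_i(x)=\rho_i(y)$ for all $i$. Under the dimension hypothesis, at most two
points have prescribed distances to all the $a_i$.
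\end{proof}

\section{Charges of both signs}\label{sec:signed}

In this section $\lambda=0$, $b=0$, and $\beta=\alpha+1$.

\subsection{A two-point identity}

Let $x(t)$ be an arc of critical points of $V_\alpha|_L$. The potential has a
constant value $c$ on it. Adjoin an index $0$ with $\rho_0=1$ and $\zeta_0=-c$.

\begin{lemma}\label{lem:twopoint}
For all parameters $s$ and $t$,
\begin{equation}\label{eq:twopoint}
 \sum_{i=0}^{\ell}\zeta_i\,\rho_i(x(s))\,\rho_i(x(t))^{-\beta}=0 .
\end{equation}
\end{lemma}

\begin{proof}
No point of the arc is isolated, so Proposition~\ref{prop:isolated} gives
$\sum_{i\geq1}w_i=0$ at $x(t)$. The equation $F=0$ then gives
$\sum_{i\geq1}w_ia_i=0$. By \eqref{eq:affine}, the sum
$\sum_{i\geq1}\zeta_i\rho_i(y)\rho_i(x(t))^{-\beta}$ does not depend on $y$. At
$y=x(t)$ it equals $c$. Now take $y=x(s)$.
\end{proof}

We shall show that \eqref{eq:twopoint} can hold only by cancellation between
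proportional terms, unless $\beta$ is an exceptional rational number.

\subsection{A transcendence inequality}

Let $\Delta$ be a disc and $\mathcal A$ the complex vector space of holomorphic
functions on $\Delta$ modulo constants. Let $E\subset\mathcal A$ be a
finite-dimensional $\Q$-subspace. Write $\dim E$ for its dimension over $\Q$,
$\C E$ for its complex span, and $\td(E)$ for the transcendence degree over $\C$
of the functions $e^g$, $g\in E$.

Ax's theorem~\cite{Ax} states that if $g_1,\dots,g_k$, $k\geq1$, are
$\Q$-linearly independent modulo constants, then
$\C(g_1,\dots,g_k,e^{g_1},\dots,e^{g_k})$ has transcendence degree at least
$k+1$ over $\C$. The $g_i$ contribute at most the dimension of their complex
span. Hence
\begin{equation}\label{eq:Ax}
 \td(E)\geq\dim E+1-\dim_\C\C E\qquad(E\neq0).
\end{equation}
For transcendental $\beta$, inequalities similar to the next one appear
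in~\cite{BKW}.

\begin{lemma}\label{lem:td}
If $\beta$ is a real irrational number and $E\neq0$, then
$\td(E)+\td(\beta E)>\dim E$.
\end{lemma}

\begin{proof}
Put $E^*=\{g\in E:\beta g\in E\}$. Then $E\cap\beta E=\beta E^*$, so
\begin{equation}\label{eq:sumdim}
 \dim(E+\beta E)=2\dim E-\dim E^* .
\end{equation}
Define $\delta(E)=\dim_\C\C E-\dim E+\dim E^*$. The subspace $E^*+\beta E^*$ of
$E$ has the same complex span as $E^*$. By \eqref{eq:sumdim}, its dimension is
$2\dim E^*-\dim E^{**}$. Therefore
\[
 \dim_\C\C E\leq\dim_\C\C E^*+\dim E-2\dim E^*+\dim E^{**},
\]
which says that $\delta(E)\leq\delta(E^*)$.

The chain $E\supseteq E^*\supseteq E^{**}\supseteq\cdots$ stabilizes at a
subspace $E_0$ with $\beta E_0=E_0$. Put $r_0=\dim E_0$. If $E_0\neq0$, then
$\beta$ is algebraic of degree at least two, and $E_0$ is a vector space over
$\Q(\beta)$. In all cases,
\[
 \delta(E)\leq\delta(E_0)=\dim_\C\C E_0\leq r_0/2 .
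\]
Now \eqref{eq:Ax} and \eqref{eq:sumdim} give
\[
 \td(E+\beta E)\geq\dim E+1-\delta(E)\geq\dim E+1-r_0/2,
 \qquad \td(E_0)\geq r_0/2 .
\]
Both $E$ and $\beta E$ contain $E_0$. Hence
\[
 \td(E)+\td(\beta E)\geq\td(E+\beta E)+\td(E_0)\geq\dim E+1. \qedhere
\]
\end{proof}

\subsection{Independence in two variables}

The tangent-space argument in the next proof is a known one for sums of
subvarieties of a commutative algebraic group; compare~\cite{Debarre,DRY}.

\begin{lemma}\label{lem:algind}
Let $\beta$ be a real irrational number. Let $g_1,\dots,g_r$ be holomorphic on
$\Delta$ and $\Q$-linearly independent modulo constants. Then the functions
$e^{g_k(s)-\beta g_k(t)}$, $1\leq k\leq r$, on $\Delta\times\Delta$ are
algebraically independent over $\C$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. Let $T=(\C^*)^r$. Identify
all tangent spaces of $T$ with $\C^r$ by the forms $dz_k/z_k$. Let $Y_1$ and
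$Y_2$ be the Zariski closures in $T$ of the curves $(e^{g_k})_k$ and
$(e^{-\beta g_k})_k$. They are irreducible. Let $Y$ be the closure of the
coordinatewise product $Y_1Y_2$. We must show that $Y=T$.

By Lemma~\ref{lem:td}, $\dim Y_1+\dim Y_2>r\geq\dim Y$. So every nonempty fiber
of the multiplication map $Y_1\times Y_2\to Y$ has positive dimension. The image
of this map contains a dense Zariski-open set $U$ of smooth points of $Y$.

Fix $y\in U$ and an irreducible algebraic curve
$\Gamma\subseteq Y_1\cap yY_2^{-1}$. For a smooth point $z$ of $\Gamma$, the
translate $(y/z)\Gamma$ lies in $Y$ and passes through $y$. Hence
$T_z\Gamma\subseteq T_yY$ as subspaces of $\C^r$. Some coordinate is nonconstant
on $\Gamma$. So the smooth completion of $\Gamma$ has a point at which the
orders of $z_1,\dots,z_r$ form a nonzero vector $\nu\in\Z^r$. As $z$ approaches
that point, the line $T_z\Gamma$ tends to $\C\nu$. Thus $\nu\in T_yY$.

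The irreducible variety $U$ is therefore covered by the countably many
Zariski-closed sets $\{y:\nu\in T_yY\}$, $\nu\in\Z^r\setminus\{0\}$. One of them
is all of $U$. For that $\nu$, which we may take primitive, $Y$ is invariant
under the subgroup $\{(\tau^{\nu_1},\dots,\tau^{\nu_r}):\tau\in\C^*\}$.

Apply a matrix in $GL_r(\Z)$ to $(g_k)$ so that $\nu=(0,\dots,0,1)$. Then
$Y=Y'\times\C^*$, where $Y'$ is the corresponding variety for
$g_1,\dots,g_{r-1}$. By induction $Y'=(\C^*)^{r-1}$.
\end{proof}

To pass to rational exponents we use two theorems of Seidenberg. First, the
solvability, in some differential field extension, of finitely many algebraic
differential equations and inequations over $\Q$ with parameters is equivalent
to a Boolean combination of algebraic differential equations in the
parameters~\cite{Se1}. Second, a finitely generated differential field extension
of the field of constants $\Q(\beta)$, $\beta\in\C$, embeds over $\Q(\beta)$ in
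the meromorphic functions on a disc~\cite{Se2}.

\begin{lemma}\label{lem:linind}
For each $m\geq1$ there is a finite set $B_m\subset\Q$ with the following
property. Let $\beta\in\R\setminus B_m$. Let $f_1,\dots,f_m$ be holomorphic on a
disc, nowhere zero, and pairwise nonproportional. Then there is no identity
\begin{equation}\label{eq:relation}
 \sum_{k=1}^m\gamma_kf_k(s)f_k(t)^{-\beta}=0
\end{equation}
with nonzero constants $\gamma_1,\dots,\gamma_m$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is irrational. The classes of $\log f_k$ generate a
free abelian subgroup of $\mathcal A$; let $g_1,\dots,g_r$ be a basis. The terms
of \eqref{eq:relation} are nonzero multiples of distinct Laurent monomials in
the functions of Lemma~\ref{lem:algind}. So \eqref{eq:relation} is impossible.

For a constant $\beta\in\C$, consider the system in unknowns $f_k,\varphi_k$:
\begin{gather*}
 f_k\varphi_k\neq0,\qquad f_k\varphi_k'=-\beta f_k'\varphi_k,\qquad
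 f_j'f_k\neq f_jf_k'\quad(j\neq k),\\
 \sum_kf_k^{(\mu)}\varphi_k^{(\nu)}=0\qquad(0\leq\mu,\nu<m).
\end{gather*}
An identity \eqref{eq:relation} gives the solution
$\varphi_k=\gamma_kf_k^{-\beta}$.

Conversely, by the embedding theorem a solution may be taken holomorphic and
nowhere zero on a disc. Then $\varphi_k=\gamma_kf_k^{-\beta}$ with
$\gamma_k\neq0$. By the Wronskian criterion, the span of the values of a
holomorphic map to $\C^m$ is the span of its derivatives of order less than $m$
at a general point. The last equations therefore imply \eqref{eq:relation}.

By the elimination theorem, the set of $\beta\in\C$ for which the system is
solvable is finite or cofinite. It contains no real irrational number, so it is
finite. Let $B_m$ be its intersection with $\R$.
\end{proof}

\subsection{Equipotential spheres}

\begin{proof}[Proof of Theorem~\ref{thm:signed}(a)]
Let $\mathcal E_\ell$ be the set of $\alpha$ with
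$\alpha+1\in B_1\cup\dots\cup B_{\ell+1}$, and let
$\alpha\notin\mathcal E_\ell$. Given an arc $x(t)$ of critical points, partition
$\{0,\dots,\ell\}$ by putting $i$ and $j$ in the same class when $\rho_i/\rho_j$
is constant on the arc. For $i$ in a class $K$, write
$\rho_i(x(t))=\kappa_if_K(t)$ with $\kappa_i>0$.

The $f_K$ extend to nowhere zero, pairwise nonproportional holomorphic functions
on a small disc. Identity \eqref{eq:twopoint} becomes
\[
 \sum_K\gamma_Kf_K(s)f_K(t)^{-\beta}=0,
 \qquad \gamma_K=\sum_{i\in K}\zeta_i\kappa_i^{-\alpha}.
\]
Applying Lemma~\ref{lem:linind} to the nonzero terms shows that
\begin{equation}\label{eq:classes}
 \gamma_K=0\quad\text{for every class }K.
\end{equation}

Let $\Sigma\subseteq L$ be defined by the equations
$\rho_i/\kappa_i=\rho_j/\kappa_j$, for $i$ and $j$ in the same class. Each
equation is a real linear relation among $1$, the coordinates, and $|x|^2$.
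Since $\Sigma$ contains the arc, it is a sphere or an affine subspace. By
\eqref{eq:classes}, the sum $\sum_{i\in K}\zeta_i\rho_i^{-\alpha}$ vanishes on
$\Sigma$ for each $K$. Summing over $K$ gives $V_\alpha=c$ on $\Sigma$.
\end{proof}

Call two charges $\zeta_i,\zeta_j$ a \emph{Kelvin pair} for a two-dimensional
sphere or plane $\Sigma\subset\R^3$ if inversion or reflection in $\Sigma$
exchanges their sites and $\zeta_i\rho_i^{-\alpha}+\zeta_j\rho_j^{-\alpha}=0$ on
$\Sigma$.

\begin{corollary}\label{cor:space}
Let $L=\R^n=\R^3$ and $\alpha\notin\mathcal E_\ell$. For every arc of critical
points, at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The arc lies on a circle or a line.
\item The arc lies on a sphere or plane $\Sigma$, and the charges form Kelvin
pairs for $\Sigma$, except possibly for one charge at the center of $\Sigma$.
\end{enumerate}
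\end{corollary}

\begin{proof}
By \eqref{eq:classes}, no index $i\geq1$ is alone in its class. Hence the set
$\Sigma$ above is not $\R^3$. If it has dimension one, (i) holds. Suppose that
it has dimension two. If distinct $i,j\geq1$ share a class, then $\Sigma$ is an
Apollonius sphere or the bisecting plane of $A_i$ and $A_j$, so it exchanges
them. If $i\geq1$ shares a class with $0$, then $A_i$ is the center of $\Sigma$.
Classes thus have at most two elements, and \eqref{eq:classes} gives (ii).
\end{proof}

Conversely, for a configuration as in (ii) the potential is constant on
$\Sigma$. Its critical points on $\Sigma$ are the zeros of a single function,
the normal derivative. This is how curves of type (ii) arise.

\subsection{A counterexample for each rational exponent}

\begin{proof}[Proof of Theorem~\ref{thm:signed}(b)]
Let $\alpha=p/q$ with positive integers $p,q$, and put $n=4q$. The curve
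\[
 x(\theta)=(2q)^{-1/2}(\cos\theta,\sin\theta,\dots,\cos2q\theta,\sin2q\theta)
\]
lies on the unit sphere and in no hyperplane. Hence every sphere or affine
subspace containing it contains the unit sphere.

Choose $N>2(n+1)(p+q)+1$ and distinct small numbers $\eps_1,\dots,\eps_N>0$. Put
$Q_j=1+\eps_j\cos\theta$. For $j<k$, the trigonometric polynomial $(Q_jQ_k)^q$
has degree $2q$ and is close to $1$. It is therefore a positive multiple of
$1+g_{jk}\cdot x(\theta)$, where the vectors $g_{jk}\in\R^n$ are distinct and
$0<|g_{jk}|<1$. Define sites $A_{jk}$ in the open unit ball by
$-2A_{jk}/(1+|A_{jk}|^2)=g_{jk}$. For $|y|=1$,
\begin{equation}\label{eq:onsphere}
 \rho_{jk}(y)=(1+|A_{jk}|^2)(1+g_{jk}\cdot y).
\end{equation}

Thus $\rho_{jk}(x(\theta))^{-\alpha-1}$ is a multiple of $(Q_jQ_k)^{-(p+q)}$. By
partial fractions in $\cos\theta$, it lies in the span of the $(p+q)N$ functions
$Q_i^{-\mu}$, $1\leq i\leq N$, $1\leq\mu\leq p+q$. The identity
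\[
 \sum_{j<k}\zeta_{jk}\,\rho_{jk}(x(\theta))^{-\alpha-1}\,(1,A_{jk})=0
 \quad\text{in }\R^{n+1}
\]
therefore imposes at most $(n+1)(p+q)N$ linear conditions on the $\binom N2$
charges. By the choice of $N$ it has a nonzero real solution. Discard the zero
charges. The identity shows that $\nabla V_\alpha=0$ along the whole curve.

It remains to see that $V_\alpha$ is not constant on the unit sphere. Take a
great circle whose plane receives the $g_{jk}$ as distinct nonzero orthogonal
projections, and continue the angle on this circle into $\C$. By
\eqref{eq:onsphere}, each $\rho_{jk}$ has nonreal zeros, and any one of them
determines the projection of $g_{jk}$. So different $\rho_{jk}$ have no common
zero. Along a path to such a zero, exactly one term of $V_\alpha$ is unbounded.
Hence $V_\alpha$ is not constant on the circle.
\end{proof}

\section{Limitations}

Theorem~\ref{thm:main} does not determine the growth of the number of
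equilibria. Its bound is polynomial in $\ell$ for Newtonian potentials in even
dimensions. A polynomial bound for the Coulomb potential in $\R^3$, the problem
emphasized in~\cite{BKLNZ}, is not proved here.

The sets $\mathcal E_\ell$ are not computed. For $\alpha=1/2$, the example of
Theorem~\ref{thm:signed}(b) lies in $\R^8$. We do not decide whether
Corollary~\ref{cor:space} holds for the Coulomb exponent in $\R^3$.
Theorem~\ref{thm:main} has no exceptional exponents and does not depend on
Section~\ref{sec:signed}.

\section{Logical summary}

\begin{center}
\begin{tabularx}{0.96\linewidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Input & Consequence\\
\midrule
Bound for $(1+|x|)|S|$ on all branches, and the maximum principle &
Critical points with $S\neq0$ are isolated over $\C$.\\
Positivity of $S$; the Khovanskii and B\'ezout bounds &
Finiteness and uniform bounds for positive charges, for all $n$, $\alpha$, $L$.\\
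$S=0$ on an arc of critical points &
The two-point identity \eqref{eq:twopoint}.\\
Ax's theorem and differential elimination &
Arcs lie on equipotential spheres or affine subspaces if
$\alpha\notin\mathcal E_\ell$.\\
Partial fractions on a trigonometric moment curve &
Every rational exponent is exceptional for some $\ell$.\\
\bottomrule
\end{tabularx}
\end{center}

\end{document}
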